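\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*), font=\upshape}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}

\numberwithin{equation}{section}

\begin{document}

\title{On lifting numbers of finitely ramified valued fields}
\author{Claude}
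\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Lee and W.~Lee computed the least length of a residue ring that determines a complete discretely valued field of mixed characteristic $(0,p)$ and ramification index $e$. We give a short proof of their formula and of their approximate lifting theorem with its optimal error. The upper bound comes from one application of Hensel's lemma. The lower bound comes from one pair of fields, defined in the same way for all $p$ and all $e>1$, which are distinguished by the divergence of a binomial series. We also rederive the applications to Ax-Kochen-Ershov principles and normal forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with valuation ring $\OO_K$, maximal ideal $\m_K$, and an arbitrary residue field. Its ramification index $e$ is defined by $p\OO_K=\m_K^e$, and its residue ring of length $n$ is $\OO_{K,n}=\OO_K/\m_K^n$. This paper is about the following question.

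\begin{question}\label{question}
Given $p$ and $e$, what is the least $n\ge 1$ for which $\OO_{K,n}\cong\OO_{L,n}$ implies $K\cong L$ for all such fields $K$ and $L$ of ramification index $e$\textup{?}
\end{question}

\noindent This integer is the \emph{lifting number} $N_p(e)$. Upper bounds are due to Hou and Keating \cite{HK04} for finite residue fields, to Lee and Lee \cite{LL21} for perfect ones, and to Anscombe, Dittmann, and Jahnke \cite{ADJ24} in general. Velavan \cite{Vel26} answered the coarser question in which only the quotients $\OO_K/p^n\OO_K$ are used. Lee and Lee \cite{LL26} then settled Question~\ref{question}. Our purpose is to give simpler proofs of their two theorems below.

\begin{mainA}[Theorem~\ref{thm:number}]
The lifting number is
$$
N_p(e)=
\begin{cases}
1,&\text{if } e=1,\\
e+1,&\text{if } e>1 \text{ and } p\nmid e,\\
e(1+v_p(e))+\lfloor e/(p-1)\rfloor+1,&\text{if } p\mid e.
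\end{cases}
$$
\end{mainA}

\begin{mainB}[Theorem~\ref{thm:lifting} and Proposition~\ref{prop:error}]
Let $K$ and $L$ have ramification index $e$, and let $n\ge N_p(e)$. Every homomorphism $\varphi:\OO_{K,n}\to\OO_{L,n}$ agrees with some embedding $\Phi:K\to L$ of valued fields on the residue rings of length at most $n-(e-1+ev_p(e))$, and $\Phi$ is an isomorphism when $\varphi$ is. This length cannot be increased.
\end{mainB}

The main simplification is in the lower bound for $N_p(e)$. For $p\mid e$, Lee and Lee \cite[Section~3.2]{LL26} compare $X^e+p$ with $X^e+p+p^{v_p(e)+1}X^j$ over $\Q_p$, where $j=\lfloor e/(p-1)\rfloor$. When $p-1\nmid e$, they follow the $p$-th power map along the unit filtration. When $p-1\mid e$, they first show by Kummer theory, separately for $p=2$ and for odd $p$, that the splitting field of $X^{p^r}+p$ is totally ramified, and then extract an Artin-Schreier equation. Velavan's examples rely on roots of unity and on differents in towers.

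We keep the shape of the polynomials of Lee and Lee, but put a variable $T$ in the perturbation and compare
$$
X^e-p\qquad\text{with}\qquad X^e-p(1+eTX^j).
$$
The problem is then to show that $1+e\pi^jT$ has no $e$-th root, where $\pi^e=p$. Differentiation in $T$ forces such a root to be a constant multiple of the binomial series, and this series diverges. The tame case is the same construction with $j=0$. The argument also explains the formula: for $e>1$, the number $N_p(e)-e$ is the least integral value of $v(x)$ at which $(1+x)^{1/e}$ converges, where $v(p)=e$. The radius of convergence of this series is classical, and the use of generic points in $p$-adic differential equations goes back to Dwork.

For the upper bound we follow the usual plan \cite{HK04,LL21,ADJ24,Vel26,LL26}: lift the map on an unramified subring, then find a root of an Eisenstein polynomial. The coefficient estimate in Lemma~\ref{lem:root} is the one used in \cite[Section~2.4]{LL26} to bound the distances between conjugate roots. We apply it at the approximate root instead, so that Hensel's lemma finishes the proof and neither conjugates nor Krasner's lemma are needed. The example in Proposition~\ref{prop:error} is, up to a sign, that of \cite[Section~5]{LL26}.

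Section~\ref{sec:prelim} recalls the textbook facts on Cohen rings and proves the lemma on roots. Section~\ref{sec:lifting} proves both main theorems. Section~\ref{sec:AKE}, which is not needed for them, deduces the model-theoretic applications \cite[Main Theorems C and D]{LL26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $p$ and $e$. A \emph{complete field} will mean a complete valued field of mixed characteristic $(0,p)$ with value group $\Z$ and $v(p)=e$. The letter $v$ denotes the valuation of each field under discussion. Put
$$
s=v(pe)=e(1+v_p(e)),\qquad
j=\begin{cases}
0,&\text{if } p\nmid e,\\
\lfloor e/(p-1)\rfloor,&\text{if } p\mid e.
\end{cases}
$$
Thus Main Theorem A says that $N_p(e)=s+j+1$ for $e>1$, and the length in Main Theorem B is $n-s+1$.

Ring homomorphisms preserve $1$. The maximal ideal of $\OO_{K,n}$ consists of its nilpotent elements. Hence a homomorphism (resp., isomorphism) $\OO_{K,n}\to\OO_{L,n}$ induces one at each smaller length.

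\subsection{Cohen rings}
A \emph{Cohen ring} is a complete discrete valuation ring with uniformizer $p$.

\begin{fact}[{\cite[Theorem~11]{Coh46}, \cite[Chapter~I, \S6]{Ser79}}]\label{fact:structure}
The valuation rings of complete fields are exactly the rings $C[X]/(f)$, where $C$ is a Cohen ring and $f\in C[X]$ is a monic Eisenstein polynomial of degree $e$. The class of $X$ is a uniformizer, and the residue field is $C/pC$.
\end{fact}

\begin{fact}[{\cite[Theorems~26.9 and 28.10]{Mat86}}]\label{fact:smooth}
A Cohen ring $C$ is formally smooth over $\Z_p$ for the $p$-adic topology, since it is flat and $C/pC$ is separable over $\F_p$. In particular, for a complete field $L$, every homomorphism $C\to\OO_{L,n}$ lifts to $\OO_{L,n+1}$, and so in the limit to $\OO_L$.
\end{fact}

\subsection{Roots of Eisenstein polynomials}

\begin{lemma}\label{lem:root}
Let $L$ be a complete field with uniformizer $\beta$. Let $f=\sum_{i=0}^e a_iX^i\in\OO_L[X]$, where $a_e=1$ and the value of every other nonzero coefficient is a positive multiple of $e$. Put $c=\beta f'(\beta)$.
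\begin{enumerate}
\item We have $v(c)\le s$, and for each $\varepsilon\in\m_L^{j+1}$ there is a polynomial $h\in\m_L[Z]$ with
$$
f(\beta(1+\varepsilon Z))=f(\beta)+c\varepsilon\,(Z+h(Z)).
$$
\item If $v(f(\beta))\ge n>s+j$, then $f$ has a root $\alpha\in\OO_L$ with $v(\alpha-\beta)\ge n-s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The nonzero terms of $c=\sum_{i=1}^e ia_i\beta^i$ have distinct values modulo $e$. Hence $v(c)\le v(ia_i\beta^i)$ for all $i$, and $i=e$ gives $v(c)\le s$. Write
$$
f(\beta(1+Y))=f(\beta)+cY+\sum_{l\ge2}c_lY^l,\qquad c_l=\sum_{i\ge l}\binom il a_i\beta^i.
$$
We must check that $v(c_l\varepsilon^{l-1})>v(c)$ for $l\ge 2$. If $p\nmid e$, this follows from $v(c_l)\ge e=s$. If $p\mid e$, the identity $l\binom il=i\binom{i-1}{l-1}$ gives $v(c_l)\ge v(c)-v(l)$, and
$$
v(l)=ev_p(l)\le \frac{e(l-1)}{p-1}<(l-1)(j+1)\le v(\varepsilon^{l-1}).
$$

(ii) Take $\varepsilon=-f(\beta)/c$, so that $v(\varepsilon)\ge n-s>j$. The right side in (i) becomes $c\varepsilon(Z-1+h(Z))$. By Hensel's lemma, $Z-1+h(Z)$ has a root $z\in\OO_L$. Put $\alpha=\beta(1+\varepsilon z)$.
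\end{proof}

\section{Approximate lifting and the lifting number}\label{sec:lifting}

\subsection{Approximate lifting}

\begin{theorem}\label{thm:lifting}
Let $K$ and $L$ be complete fields and let $\varphi:\OO_{K,n}\to\OO_{L,n}$ be a homomorphism. Suppose that $e=1$ or $n>s+j$. Then some embedding $\Phi:K\to L$ of valued fields induces the same map as $\varphi$ at length $n-s+1$. It is an isomorphism when $\varphi$ is.
\end{theorem}

\begin{proof}
Write $\OO_K=C[\pi]=C[X]/(f)$ as in Fact~\ref{fact:structure}. By Fact~\ref{fact:smooth}, the map $C\to\OO_{L,n}$ given by $\varphi$ lifts to $\Psi:C\to\OO_L$. This lift preserves values, because it fixes $p$ and sends units to units. If $e=1$, then $\OO_K=C$ and we take $\Phi=\Psi$.

Let $e>1$. Put $g=\Psi(f)$, and let $\beta\in\OO_L$ represent the image of $\pi$ under $\varphi$. Then $v(g(\beta))\ge n>e$. This forces $v(\beta)=1$, as otherwise $g(\beta)$ would have value $0$ or $e$. Lemma~\ref{lem:root}(ii) gives a root $\alpha$ of $g$ with $v(\alpha-\beta)\ge n-s+1\ge2$. Extend $\Psi$ to $\Phi:\OO_K\to\OO_L$ by $\pi\mapsto\alpha$. At length $n-s+1$, the maps $\Phi$ and $\varphi$ agree on $C$ and on $\pi$, hence everywhere.

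In both cases $\Phi$ sends a uniformizer to a uniformizer, so it extends to an embedding of valued fields. If $\varphi$ is an isomorphism, the complete subring $\Phi(\OO_K)$ contains a uniformizer of $L$ and meets every residue class. It therefore equals $\OO_L$.
\end{proof}

For $e=1$ the length $n-s+1$ equals $n$ and is trivially optimal. For $e>1$ its optimality follows from the next proposition, since an embedding sends roots of $X^e-p$ to roots of $X^e-p$.

\begin{proposition}\label{prop:error}
Let $e>1$ and $n>s+j$. Put $K=\Q_p(\pi)$ with $\pi^e=p$, and $\beta=\pi(1+\pi^{n-s})$. Then $\pi\mapsto\beta$ defines an automorphism of $\OO_{K,n}$, but no root of $f=X^e-p$ in $K$ is congruent to $\beta$ modulo $\m_K^{n-s+2}$.
\end{proposition}

\begin{proof}
Any $x\equiv\beta\pmod{\m_K^{n-s+2}}$ has the form $\pi(1+\varepsilon)$ with $v(\varepsilon)=n-s$. Since $\pi f'(\pi)=pe$, Lemma~\ref{lem:root}(i) with $Z=1$ gives $v(f(x))=n$. So $x$ is not a root. Taking $x=\beta$, we see that $\pi\mapsto\beta$ defines an endomorphism of the finite ring $\OO_{K,n}=\Z_p[X]/(f,X^n)$. It is onto because $\beta$ is a uniformizer.
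\end{proof}

\subsection{The lifting number}
Assume $e>1$, and consider the ring of Laurent series
$$
C=\varprojlim_m\,(\Z/p^m\Z)((T^{-1}))
=\Bigl\{\,\sum_{i\in\Z}a_iT^i:\ a_i\in\Z_p,\ \ a_i\to0\text{ as }i\to+\infty\Bigr\}.
$$
It is torsion-free and $p$-adically complete, and $C/pC=\F_p((T^{-1}))$ is a field. Thus $C$ is a Cohen ring. Let $K$ be the complete field with $\OO_K=C[\pi]$, where $\pi^e=p$. The elements of $\OO_K$ are the series $\sum_{i\in\Z}y_iT^i$ with
\begin{equation}\label{eq:decay}
y_i\in\Z_p[\pi],\qquad v(y_i)\to\infty\ \text{ as }\ i\to+\infty,
\end{equation}
and termwise differentiation in $T$ is a derivation of $\OO_K$.

\begin{lemma}\label{lem:binomial}
The unit $u=1+e\pi^jT$ is not an $e$-th power in $\OO_K$.
\end{lemma}

\begin{proof}
Suppose $y^e=u$ with $y=\sum y_iT^i$. Differentiating and multiplying by $y/e$, we get $uy'=\pi^jy$, that is,
$$
(i+1)\,y_{i+1}=\pi^j(1-ei)\,y_i\qquad(i\in\Z).
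$$
Since $e>1$, the factor $1-ei$ is never zero. Taking $i=-1,-2,\dots$ in turn shows that $y_i=0$ for all $i<0$. So $y$ is a power series in $T$, and $y_0^e=1$.

If $p\nmid e$, then by \eqref{eq:decay} the reduction of $y$ is a polynomial in $\F_p[T]$ whose $e$-th power $1+eT$ has degree one. This is impossible. If $p\mid e$, every $1-ei$ is a unit, so $v(y_i)=ij-v(i!)$ for $i\ge0$. Whenever $i$ is a power of $p$, we obtain
$$
v(y_i)=ij-\frac{e(i-1)}{p-1}\le\frac{e}{p-1},
$$
contrary to \eqref{eq:decay}.
\end{proof}

\begin{proposition}\label{prop:pair}
There is a complete field $L$ such that $\OO_{K,s+j}\cong\OO_{L,s+j}$ and $p$ is not an $e$-th power in $L$. In particular, $K\not\cong L$.
\end{proposition}

\begin{proof}
Put $n=s+j$ and
$$
f=X^e-p,\qquad g=X^e-p(1+eTX^j).
$$
We have $0\le j\le e$, and $1+eT$ and $1-peT$ are units of $C$. So $g$ is a unit multiple of a monic Eisenstein polynomial of degree $e$. Define $L$ by $\OO_L=C[\alpha]=C[X]/(g)$. The difference $f-g=peTX^j$ has value at least $n$ both at $\pi$ and at $\alpha$. Hence
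$$
\OO_{K,n}\cong C[X]/(f,g,X^n)\cong\OO_{L,n},
$$
with $\pi$ corresponding to $\alpha$.

Suppose $\gamma^e=p$ with $\gamma\in L$. Then $\alpha/\gamma$ is a unit and $(\alpha/\gamma)^e=1+eT\alpha^j$. By the isomorphism above, some unit $z\in\OO_K$ satisfies $z^e\equiv u\pmod{\m_K^n}$. Thus
$$
v\bigl((\pi z)^e-pu\bigr)\ge n+e>s+j.
$$
By Lemma~\ref{lem:root}(ii), $X^e-pu$ has a root in $\OO_K$. Dividing it by $\pi$ gives an $e$-th root of $u$, contrary to Lemma~\ref{lem:binomial}.
\end{proof}

\begin{theorem}\label{thm:number}
We have $N_p(1)=1$, and $N_p(e)=s+j+1$ for $e>1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lifting} shows that these lengths suffice. For $e>1$, Proposition~\ref{prop:pair} rules out every length up to $s+j$.
\end{proof}

This completes the proofs of Main Theorems A and B.

\begin{remark}
The examples in \cite{LL26} have finite residue fields. The theorems do not ask for this, but it can be arranged with a little more work. Let $K_q=\Q_q(\pi)$, where $\Q_q/\Q_p$ is unramified with residue field $\F_q$, and let $E=\bigcup_qK_q$. The proof of Proposition~\ref{prop:pair} works over $\Z_q$, with $T$ replaced by any $t\in\Z_q$ for which $u=1+e\pi^jt$ is a unit and not an $e$-th power in $K_q$. If $p\nmid e$, take $q\equiv1\pmod e$ and let $u$ reduce to a generator of $\F_q^\times$.

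If $p\mid e$, put $w=1+p\pi^jt$. Then $w^{e/p}\equiv u\pmod{e\pi^{j+1}}$, so by Lemma~\ref{lem:root}(ii) it suffices to exclude $w^{e/p}=y^e$ with $y\in K_q$. When $p-1\nmid e$, take $t=1$. As $K_q$ has no root of unity of order $p$, we would get $w=(1+x)^p$ with $v(x)>0$, whereas $v((1+x)^p-1)=\min\{pv(x),e+v(x)\}\ne e+j$. When $p-1\mid e$, choose $q$ so that $K_q$ contains all $e$-th roots of unity in $E$ and $x\mapsto x^p+x$ is not injective on $\F_q$. Choose the residue $\bar t$ outside the image of this map. The polynomial $((1+\pi^jX)^p-w)/(p\pi^j)$ reduces to $X^p+X-\bar t$, so $w=z^p$ with $z\in E\setminus K_q$. But $(z/y)^e=1$ would put $z$ in $K_q$.
\end{remark}

\section{Ax-Kochen-Ershov principles and normal forms}\label{sec:AKE}

We now combine Section~\ref{sec:lifting} with earlier model-theoretic results, using the standard coarsening argument as in \cite{ADJ24,LL26}. The language has sorts for the field, the value group with $\infty$, and all residue rings. They are connected by the valuation, the residue maps $\res_n$ (extended by zero), and the projections $\res^n_k$. Let $T_{p,e}$ be the theory of henselian valued fields of mixed characteristic $(0,p)$ in which the interval $(0,v(p)]$ has $e$ elements. For a tuple $x$ of variables on the residue ring of length $k\le n$, a \emph{special formula at level $n$} is
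$$
\exists x'\,\bigl(\theta'(x')\wedge\res^n_k(x')=x\bigr)
$$
with $\theta'$ a ring formula. It is \emph{$\exists^+$-special} if $\theta'$ is positive existential.

In a model $K$ of $T_{p,e}$, the least positive value generates a convex subgroup $\Z$ of $vK$. The coarsening $\dot v:K^\times\to vK/\Z$ is henselian, and its residue field $K^\circ$ has characteristic zero. The field $K^\circ$ is $\Z$-valued with the same residue rings as $K$, and it is complete if $K$ is $\aleph_1$-saturated.

\begin{fact}\label{fact:model}
\leavevmode
\begin{enumerate}
\item One parameter-free ring formula defines the valuation ring in all models of $T_{p,e}$ \cite[Remark~2.2]{ADJ24}.
\item Take two henselian valued fields of residue characteristic zero with elementarily equivalent value groups. Tuples in their residue fields with the same ring type have the same type in the valued fields. This form of the classical Ax-Kochen-Ershov theorem follows from \cite[Theorem~4.1]{Pas89}.
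\item Let $K\subseteq L$ be models of $T_{p,e}$. If the residue field and value group of $K$ are existentially closed in those of $L$, then $K\preceq_\exists L$ \cite[Theorem~5.14]{ADJ24}.
\end{enumerate}
\end{fact}

\noindent The higher residue sorts do not affect (iii), since congruence modulo $\m_K^n$ is expressed without quantifiers by $e\,v(x-y)\ge n\,v(p)$.

\begin{theorem}[{\cite[Main Theorem D]{LL26}}]\label{thm:normal}
Let $n\ge k\ge1$. The following are equivalent.
\begin{enumerate}
\item $n\ge\max\{k+s-1,N_p(e)\}$.
\item Modulo $T_{p,e}$, each formula in variables on the residue ring of length $k$ is a finite disjunction of formulas $\theta_0\wedge\theta_1$, with $\theta_0$ special at level $n$ and $\theta_1$ a sentence about the ordered value group.
\end{enumerate}
When they hold, each existential formula in these variables is equivalent to an $\exists^+$-special formula at level $n$.
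\end{theorem}

\begin{proof}
Assume (i). The relation $\res^n_k(x')=\res^n_k(y')$ is defined by $\exists z\exists t\,(z^n=0\wedge x'=y'+z^kt)$. Passing to preimages under $\res^n_k$, we see that special formulas are closed under Boolean operations, and $\exists^+$-special ones under $\wedge$ and $\vee$. By compactness, it suffices to prove two statements about models $K,L$ and tuples $a$ in $\OO_{K,k}$ and $b$ in $\OO_{L,k}$.
\begin{enumerate}[label=(\alph*)]
\item If $vK\equiv vL$ and $a,b$ satisfy the same special formulas at level $n$, they have the same type.
\item If $b$ satisfies each $\exists^+$-special formula at level $n$ true of $a$, it satisfies each existential formula true of $a$.
\end{enumerate}
We may take $K$ to be $\aleph_1$-saturated and $L$ to be $|K|^+$-saturated. Fix a lift $a'$ of $a$ to $\OO_{K,n}$.

In (a), saturation gives a lift $b'$ of $b$ with the same ring type as $a'$. By the Keisler-Shelah theorem, after passing to $\aleph_1$-saturated ultrapowers we have $(\OO_{K,n},a')\cong(\OO_{L,n},b')$. Theorem~\ref{thm:lifting} gives an isomorphism $K^\circ\to L^\circ$ inducing $a\mapsto b$. Apply Fact~\ref{fact:model}(ii), for the coarsenings, to representatives of $a$ in $K^\circ$ and their images. By Fact~\ref{fact:model}(i), $a$ and $b$ have the same type.

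In (b), saturation gives a lift $b'$ of $b$ satisfying the positive existential ring type of $a'$, and then a homomorphism $\OO_{K,n}\to\OO_{L,n}$ with $a'\mapsto b'$. Theorem~\ref{thm:lifting} gives an embedding $K^\circ\to L^\circ$ inducing $a\mapsto b$. The residue map of a henselian field of residue characteristic zero has a section, so we may view $K^\circ\subseteq K$ and $L^\circ\subseteq L$ as valued subfields with unchanged residue rings. It remains to see that $K^\circ\preceq_\exists K$, and by Fact~\ref{fact:model}(iii) we only need $\Z\preceq_\exists vK$. A finitely generated subgroup of $vK$ containing $\Z$ is a lexicographic product $\Delta\times\Z$ with $\Delta$ free. Given finitely many positive elements of $\Delta$, their rational convex hull misses $0$, so some homomorphism $\ell:\Delta\to\Z$ is positive on them. Hence any finite set of strict inequalities is preserved by a retraction $(\delta,m)\mapsto M\ell(\delta)+m$ onto $\Z$, with suitable $\ell$ and large $M$. This proves (b).

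Conversely, suppose that (i) fails, so that $e>1$. Between models with value group $\Z$, an isomorphism of residue rings of length $n$ preserves every disjunction as in (ii). It need not preserve
$$
\exists y\,(y^e=p\wedge\res_k(y)=x).
$$
This follows from Proposition~\ref{prop:pair} if $n<N_p(e)$, and from Proposition~\ref{prop:error} if $N_p(e)\le n<k+s-1$.
\end{proof}

\begin{corollary}[{\cite[Main Theorem C]{LL26}}]
Let $n=N_p(e)$. For all models $K,L$ of $T_{p,e}$,
\begin{align*}
K\equiv L&\iff \OO_{K,n}\equiv\OO_{L,n}\ \text{ and }\ vK\equiv vL,\\
K\equiv_\exists L&\iff \OO_{K,n}\equiv_{\exists^+}\OO_{L,n},\\
K\preceq_\exists L&\iff \OO_{K,n}\preceq_\exists\OO_{L,n}\ \text{ and }\ vK\preceq_\exists vL\qquad(\text{when }K\subseteq L).
\end{align*}
The first two equivalences fail for every smaller $n$.
\end{corollary}

\begin{proof}
The implications from left to right are clear. The first two converses are (a) and (b) above, with $k=1$ and empty tuples. The third follows from Fact~\ref{fact:model}(iii): the maximal ideal of $\OO_{K,n}$ is defined by $x^n=0$, so existential closedness passes to the residue fields. Proposition~\ref{prop:pair} gives the last assertion.
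\end{proof}

\end{document}
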